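\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\ubd}{\overline{\dim}_B}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title[Intersections of Cantor sets in the overlapping range]
{Intersections of middle-$\alpha$ Cantor sets with a fixed translation: the overlapping range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_\la$ be the middle-$(1-2\la)$ Cantor set. For a fixed translation $t$, Huang and Kong described how $C_\la\cap(C_\la+t)$ depends on $\la\in(0,1/3]$. We treat the remaining range $\la\in(1/3,1/2)$, where codings of $t$ are no longer unique. For \emph{every} $t\in(0,1)$ we determine the Hausdorff, packing and box dimensions of the intersection for Lebesgue almost every $\la\in(1/3,1/2)$. They equal $2\dim_HC_\la-1$ if $\la\ge1/\sqrt8$, and an explicit smaller number if $\la<1/\sqrt8$. We also calculate local dimensions of the level sets. In particular, for each $\beta\in(1/3,1/2]$ the parameters at which the intersection has dimension $\beta\dim_HC_\la$ form a null set of full Hausdorff dimension. Finally, the set of parameters with a larger than typical intersection has local dimension one at $\la\in[1/3,1/2)$ if and only if $\la\le1/\sqrt8$.
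\end{abstract}

\maketitle

\section{Introduction}

The intersection of a central Cantor set with one of its translates is the simplest model for the intersections that govern homoclinic bifurcations (cf.~\cite{PT}). Hawkes \cite{Hawkes} found that the middle-third Cantor set meets almost every translate by $t\in[-1,1]$ in a set of dimension $\log2/(3\log3)$. Kenyon and Peres \cite{KP} obtained almost sure formulae for other Cantor sets in integer bases. Li and Xiao \cite{LX} computed the dimensions of all such intersections for middle-$\alpha$ Cantor sets with $\alpha\ge1/3$. For $\alpha<1/3$ the difference set has overlaps, and work on individual translations has concentrated on those with a unique coding (see \cite{BK} and its references).

For $\la\in(0,1/2)$ and $t\in\R$ write
\[
C_\la=\Big\{(1-\la)\sum_{n=1}^\infty u_n\la^{n-1}:u_n\in\{0,1\}\Big\},\qquad K(\la,t):=C_\la\cap(C_\la+t).
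\]
By symmetry, and since $t=0$ and $|t|\ge1$ are trivial, we take $t\in(0,1)$. Put
\[
L(\la):=-\log\la,\qquad d(\la):=\dim_HC_\la=\frac{\log2}{L(\la)},\qquad H(b):=-b\log b-(1-b)\log\frac{1-b}2 .
\]
The function $H$ is strictly concave on $[0,1]$, its maximum is $H(1/3)=\log3$, and $H(1/2)=\log\sqrt8$. For $\beta\in[0,1]$ define the level set
\[
\tilde\La_\beta(t):=\set{\la\in(0,1/2):K(\la,t)\ne\emptyset,\ \dim_HK(\la,t)=\dim_PK(\la,t)=\beta\, d(\la)}.
\]
By the \emph{local dimension} of a set $F\subset\R$ at $\la$ we mean
\[
\dim_{loc}(F,\la):=\lim_{\de\to0^+}\dim_H\big(F\cap(\la-\de,\la+\de)\big).
\]

Let $t\ne1/3$. Huang and Kong \cite[Theorems 1.1 and 1.2]{HK} proved that the set $\La(t):=\{\la\in(0,1/3]:K(\la,t)\ne\emptyset\}$ is a Lebesgue null Cantor set, that
\begin{equation}\label{eq:HK}
\dim_{loc}(\La(t),\la)=\frac{\log3}{L(\la)}\qquad\forall\la\in\La(t),
\end{equation}
and that $\tilde\La_\beta(t)\cap(0,1/3]$ has dimension $H(\beta)/\log3$. (For $t=1/3$ one has $\La(t)=\{1/3\}$.) Their proofs rest on the uniqueness of the coding of $t$ in base $\la<1/3$. On the other hand, $K(\la,t)\neq\emptyset$ for all $\la>1/3$. So almost all of the parameters with a non-empty intersection lie in the overlapping range $(1/3,1/2)$.

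Our first result gives the typical dimension in the whole of this range, with no hypothesis on $t$. Let
\[
\beta_*(\la):=\begin{cases}\text{the root $b\in[1/3,1/2]$ of }H(b)=L(\la)&\text{if }1/3\le\la\le1/\sqrt8,\\[2pt]
2-L(\la)/\log2&\text{if }1/\sqrt8\le\la<1/2,\end{cases}
\]
and $D(\la):=\beta_*(\la)d(\la)$. The function $\beta_*$ is continuous and increases strictly from $1/3$ to $1$.

\begin{theorem}\label{th:typical}
\begin{enumerate}[{\rm(i)}]
\item For every $t\in(0,1)$ and Lebesgue almost every $\la\in(1/3,1/2)$,
\begin{equation}\label{eq:main}
\dim_HK(\la,t)=\dim_PK(\la,t)=\dim_BK(\la,t)=D(\la).
\end{equation}
\item There is a set $\E$ with $\dim_H\E=0$ such that, for every $\la\in(1/3,1/2)\setminus\E$, formula \eqref{eq:main} holds for Lebesgue almost every $t\in(0,1)$.
\end{enumerate}
\end{theorem}

Note that $D(1/3)$ is the value found by Hawkes. For $\la\ge1/\sqrt8$ we have $D(\la)=2d(\la)-1$, as a count of codimensions predicts, whereas $D(\la)<2d(\la)-1$ for $\la<1/\sqrt8$.

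Since $\beta_*$ is injective, Theorem \ref{th:typical} and \cite{HK} show that every level set $\tilde\La_\beta(t)$ is Lebesgue null. To describe its dimension, let
\begin{equation}\label{eq:theta}
\theta_\beta:=\begin{cases}e^{-H(\beta)}&\text{if }1/3<\beta\le1/2,\\[2pt]
\big((2+2^q)/4^q\big)^{1/(q-1)},\ \text{ where }2^q=\frac{2\beta}{1-\beta},&\text{if }1/2<\beta<1.\end{cases}
\end{equation}
Then $\theta_\beta$ increases from $1/3$ to $1/2$. For example, $\theta_{1/2}=1/\sqrt8$ and $\theta_{2/3}=3/8$.

\begin{theorem}\label{th:level}
Let $t\in(0,1)$ and $\beta\in(1/3,1)$. If $\la\in(0,\theta_\beta]$ and $K(\la,t)\ne\emptyset$, then
\[
\dim_{loc}(\tilde\La_\beta(t),\la)=\frac{H(\beta)}{-\log\la}.
\]
In particular, $\dim_H\tilde\La_\beta(t)>H(\beta)/\log3$, and $\dim_H\tilde\La_\beta(t)=1$ for all $\beta\in(1/3,1/2]$.
\end{theorem}

Thus the null set excluded in Theorem \ref{th:typical} (i) has full Hausdorff dimension for every $t$. The transition at $1/\sqrt8$ is also visible in its subset
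\[
\La_{big}(t):=\set{\la\in(1/3,1/2):\dim_PK(\la,t)>D(\la)}.
\]

\begin{theorem}\label{th:big}
Let $t\in(0,1)$ and $\la\in[1/3,1/2)$. Then $\dim_{loc}(\La_{big}(t),\la)=1$ if and only if $\la\le1/\sqrt8$.
\end{theorem}

\begin{remark}
For $\beta\le1/2$ the range of $\la$ in Theorem \ref{th:level} is optimal, because the formula reaches $1$ at $\theta_\beta$. For $\beta>1/2$ one would like to reach the parameter $2^{\beta-2}>\theta_\beta$ at which $\beta$ becomes typical. We do not know whether the formula holds in $(\theta_\beta,2^{\beta-2})$. Nor do we determine the level sets in the region $\la>1/3$, $\beta<\beta_*(\la)$.
\end{remark}

The closest earlier results in the overlapping range let the translation vary. For a compact set $F$ independent of $\la$, Peres and Solomyak \cite{PS98} found the essential supremum over $t$ of $\dim_H(C_\la\cap(F+t))$ for almost every $\la$ with $\dim_HF+d(\la)>1$. The number $1/\sqrt8$ is known as the threshold for absolute continuity of the natural measure on $C_\la-C_\la$ (see \cite{PS98,Sh14,SS}). Above this threshold Theorem \ref{th:typical} (ii) is essentially a consequence of those works. Barral and Feng \cite{BF} calculated the $L^q$-spectrum of such measures on $[0,1]$. For $\la<1/\sqrt8$ it has a linear piece whose slope corresponds to $\beta_*(\la)$, and they showed that this local dimension of the measure occurs on a set of full Hausdorff dimension. None of these results applies to a prescribed $t$. For a prescribed nonlinear curve $x^\kappa+y^\kappa=1$ with irrational $\kappa>1$, Jiang, Li and Xi \cite{JLX} recently proved that its intersection with $C_\la\times C_\la$ has dimension $2d(\la)-1$ for almost every $\la\in(\sqrt3/4,1/2)$. They also use the distribution of a random root $\la$ and a density point argument.

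Our method is to work in the $(\la,x)$-plane with a class of nearly vertical curves. This class is preserved when a digit is removed from $x$, and removing enough digits turns almost all of the horizontal line $x=t$ into such curves. Along them we can use theorems of Hochman, Shmerkin and Erd\H os--Kahane that concern a single $\la$. The comparison of parameter space with phase space is in the spirit of Schmeling's work \cite{Schm} on $\beta$-transformations.

Section \ref{sec:pre} introduces these curves and states the results we quote. Theorems \ref{th:typical}, \ref{th:level} and \ref{th:big} are proved in Sections \ref{sec:typical}, \ref{sec:level} and \ref{sec:big}, respectively.

\section{Preliminaries}\label{sec:pre}

Throughout, $t\in(0,1)$ is fixed, $B(x,r)=[x-r,x+r]$, and $|F|$ is the Lebesgue measure of $F\subset\R$. The letter $C$ denotes a constant that may change from line to line.

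\subsection{Codings}
Let $\Om=\{-1,0,1\}$. For $a\in\Om^\N$ put $a|n=a_1\ldots a_n$ and
\[
\Pi(a,\la):=(1-\la)\sum_{n=1}^\infty a_n\la^{n-1}\in[-1,1].
\]
On $(0,1/2]$ the derivatives of $\la^{n-1}-\la^n$, $n\ge2$, are non-negative with sum $1$, so $|\partial_\la\Pi|\le2$. We call $a$ a \emph{coding} of $x$ in base $\la$ if $\Pi(a,\la)=x$. If $\la\ge1/3$, then every $x\in[-1,1]$ has a coding.

For a word $w\in\Om^n$ let $[w]$ be its cylinder and $z(w)$ its number of zeros. There are $\binom nj2^{n-j}\le e^{nH(j/n)}$ words $w\in\Om^n$ with $z(w)=j$. Write $\Pi(w,\la)=\Pi(w0^\infty,\la)$ and
\[
G_w(\la,y):=\Pi(w,\la)+\la^ny,\qquad T_w(\la,x):=\la^{-n}\big(x-\Pi(w,\la)\big).
\]
These maps are inverse to each other in the second variable.

The set $K(\la,x)$ is the union, over all codings $a$ of $x$, of the sets
\[
K_a:=\set{\Pi(u,\la):u\in\{0,1\}^\N,\ u-a\in\{0,1\}^\N}.
\]
Here $u_n$ is free if $a_n=0$, and is determined otherwise. The codings that begin with $w\in\Om^n$ contribute $2^{z(w)}$ translates of $\la^nK(\la,T_w(\la,x))$. Hence
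\begin{equation}\label{eq:box}
\ubd K(\la,x)\le\limsup_{n\to\infty}\frac{\log N_n(\la,x)}{nL(\la)},\quad\text{where}\quad N_n(\la,x):=\sum_{w\in\Om^n:\,|T_w(\la,x)|\le1}2^{z(w)}.
\end{equation}
Similarly, $\ubd K_a\le d(\la)\limsup_n z(a|n)/n$.

\begin{lemma}\label{lem:lift}
Let $\mu$ be a non-zero finite measure on the set of codings of $x$ in base $\la$. Suppose that $z(a|n)/n\to b$ and $\liminf_n-\frac1n\log\mu[a|n]\ge h$ for $\mu$-a.e.~$a$. Then
$\dim_HK(\la,x)\ge(b\log2+h)/L(\la)$.
\end{lemma}
\begin{proof}
Choose $a$ according to $\mu$, and then $\xi\in K_a$ by tossing a fair coin for each free digit. This defines a measure on $K(\la,x)$. Two points of $C_\la$ at distance less than $(1-2\la)\la^{n-1}$ have the same first $n$ digits. Applying this to $\xi$ and to $\xi-x$, we see that $B(\xi,(1-2\la)\la^n)$ has measure at most $2^{-z(a|n)}\mu[a|n]$. Now use the mass distribution principle \cite[Proposition 2.3]{Fal}.
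\end{proof}

\subsection{Steep curves}
Let $I=[-3,3]$. A \emph{steep curve} is a $\frac1{10}$-Lipschitz function $\ga:I\to(0,1/2)$. We think of it as the set $\{(\ga(x),x):x\in I\}$. For $w\in\Om^n$ put
\[
I_w:=\set{x\in I:T_w(\ga(x),x)\in I}.
\]

\begin{lemma}\label{lem:steep}
Let $\ga$ be a steep curve and $w\in\Om^n$, $n\ge1$. Then $I_w$ is an interval, and $x\mapsto T_w(\ga(x),x)$ maps it bijectively onto $I$. Denote the inverse map by $S_w$, and put $\ga_w:=\ga\circ S_w$. Then
\begin{equation}\label{eq:dist}
\frac23\ga_w(y)^n\le\frac{S_w(y)-S_w(y')}{y-y'}\le2\ga_w(y)^n\qquad\text{for all distinct }y,y'\in I.
\end{equation}
Consequently:
\begin{enumerate}[{\rm(i)}]
\item $4\ga(x)^n\le|I_w|\le12\ga(x)^n$ for all $x\in I_w$, and $S_w'\ge|I_w|/18$ almost everywhere;
\item $\ga_w$ is a steep curve with oscillation at most $2^{1-n}$;
\item for every Borel function $\Psi\ge0$,
\[
\int_{I_w}\ga(x)^{-n}\,\Psi\big(\ga(x),T_w(\ga(x),x)\big)\,dx\le2\int_I\Psi(\ga_w(y),y)\,dy.
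\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $y\in I$ we have $G_w(\la,y)\in I$ and $|\partial_\la G_w(\la,y)|\le2+3n\la^{n-1}\le5$. So $x\mapsto G_w(\ga(x),y)$ is a $\frac12$-contraction of $I$. Its fixed point $S_w(y)$ is the only solution of $T_w(\ga(x),x)=y$. If $x=S_w(y)$ and $x'=S_w(y')$, then
\[
x-x'=\ga(x)^n(y-y')+\big(G_w(\ga(x),y')-G_w(\ga(x'),y')\big),
\]
and the last term has modulus at most $|x-x'|/2$. This proves \eqref{eq:dist}. Taking $y'=\pm3$ gives the bounds on $|I_w|$, and the remaining assertions follow at once.
\end{proof}

\subsection{Charts and critical codings}
A coding $a$ of $t$ in base $\la$ is \emph{critical} if $\partial_\la\Pi(a,\la)=0$, and \emph{regular} otherwise. A \emph{chart} with word $w$ is a steep $C^1$ curve $\ga$ with non-vanishing derivative such that $T_w(\ga(x),t)=x$ for all $x\in I$. Charts are bi-Lipschitz. There are only countably many, since each is an inverse branch of one of the rational functions $T_w(\cdot,t)$. Observe that the codings of $t$ beginning with $w$ contribute finitely many similar copies of $K(\ga(x),x)$ to $K(\ga(x),t)$.

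\begin{lemma}\label{lem:chart}
Let $a$ be a regular coding of $t$ in base $\la$, and let $V$ be a neighbourhood of $\la$. Then there is a chart $\ga$, whose word is a prefix of $a$, with $\la\in\ga([-1,1])$ and $\ga(I)\subset V$.
\end{lemma}
\begin{proof}
Take a compact interval $U\subset V\cap(0,1/2)$, with $\la$ in its interior, on which $|\partial_\la\Pi(a,\cdot)|\ge2c>0$. As $n\to\infty$ we have $G_{a|n}(\cdot,x)\to\Pi(a,\cdot)$ in $C^1(U)$, uniformly in $x\in I$. So for large $n$ the equation $G_{a|n}(\cdot,x)=t$ has a unique root $\ga(x)\in U$. By the implicit function theorem, $0<|\ga'|\le2^{-n}/c\le1/10$. Finally, $x=T_{a|n}(\la,t)$ lies in $[-1,1]$ and satisfies $\ga(x)=\la$.
\end{proof}

Let $Z$ be the set of $\la\in(0,1/2)$ for which $t$ has a critical coding $a$. Let $Z_\beta$ be the set of those for which, in addition, $\limsup_nz(a|n)/n\ge\beta$. The set of codings of $t$ is compact, so Lemma \ref{lem:chart} has the following consequence.

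\begin{lemma}\label{lem:finite}
If $\la\in(1/3,1/2)\setminus Z$, then $K(\la,t)$ is a non-empty finite union of similar copies of sets $K(\ga(x),x)$, where $\ga:I\to(1/3,1/2)$ is a chart, $x\in[-1,1]$ and $\ga(x)=\la$.
\end{lemma}

Next we show that critical codings are rare.

\begin{lemma}\label{lem:critical}
In each base $\la\in(0,1/2)$ the point $t$ has at most one critical coding. For every open interval $V\subset(0,1/2)$ and $\beta\in(1/3,1)$,
\[
\dim_H(Z\cap V)\le\sup_V\frac{\log2}{L},\qquad\dim_H(Z_\beta\cap V)\le\sup_V\frac{H(\beta)}{L}.
\]
In particular, $|Z|=0$.
\end{lemma}
\begin{proof}
Subtracting two distinct critical codings gives a power series $g(x)=1+\sum_{n\ge1}b_nx^n$ with $|b_n|\le2$ and $g(\la)=g'(\la)=0$. This is impossible (cf.~\cite{PS98}), because for $\la<1/2$
\[
2g(\la)-\la g'(\la)=2+\sum_{n\ge1}(2-n)b_n\la^n\ge2-2\la-\frac{2\la^3}{(1-\la)^2}>0.
\]

Since $\Pi(a,0)=a_1\ne t$, each zero of the analytic function $\Pi(a,\cdot)-t$ has finite multiplicity. Hence the critical pairs $(a,\la)$ with $\la\in V$ are covered by countably many sets
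\[
\mathcal Z=\set{(a,\la)\in[u]\times U:\ \Pi(a,\la)=t,\ \partial_\la\Pi(a,\la)=\partial_\la^{\ell-1}\Pi(a,\la)=0}.
\]
Here $\ell\ge2$, $u$ is a word, $U=[\la_-,\la_+]\subset V$ satisfies $\la_+^2<\la_-$, and $|\partial_\la^\ell\Pi|\ge c>0$ on $[u]\times U$. Let $(a,\la),(a',\la')\in\mathcal Z$ with $a|n=a'|n$. By the mean value theorem,
\begin{equation}\label{eq:crit}
c|\la-\la'|\le|\partial_\la^{\ell-1}\Pi(a',\la)|=|\partial_\la^{\ell-1}\Pi(a',\la)-\partial_\la^{\ell-1}\Pi(a,\la)|\le Cn^\ell\la_+^n.
\end{equation}
Taylor's formula at $\la'$ then gives
\[
|\Pi(a',\la)-\Pi(a,\la)|=|\Pi(a',\la)-t|\le C|\la-\la'|^2=o(\la_-^n).
\]
If $\{a_{n+1},a'_{n+1}\}=\{-1,1\}$, the left side is at least $2(1-2\la_+)\la_-^n$. So a long prefix has at most two one-digit extensions in $\mathcal Z$, and only $O(2^n)$ prefixes of length $n$ occur. Together with \eqref{eq:crit} this proves the bound for $Z$.

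Now take $\beta'\in(1/3,\beta)$. At most $(n+1)e^{nH(\beta')}$ words $w\in\Om^n$ have $z(w)\ge\beta'n$. By \eqref{eq:crit} each of them accounts for a set of parameters of diameter $O(n^\ell\la_+^n)$. Every parameter in $Z_\beta$ coming from $\mathcal Z$ lies in such a set for infinitely many $n$. So these parameters have dimension at most $H(\beta')/L(\la_+)$, and we let $\beta'\nearrow\beta$.
\end{proof}

\subsection{Self-similar measures}
Given $b\in(0,1)$, let $(p_{-1},p_0,p_1)=(\frac{1-b}2,b,\frac{1-b}2)$ and $p_w=\prod_jp_{w_j}$. Let $\PP$ be the corresponding Bernoulli measure on $\Om^\N$, and let $\nu_\la$ be its image under $\Pi(\cdot,\la)$. Note that
\begin{equation}\label{eq:renyi}
\lim_{q\searrow1}\frac{-\log\sum_ip_i^q}{q-1}=H(b).
\end{equation}

A system $\{x\mapsto\varrho x+c_i\}$ is \emph{exponentially separated} if there is $c>0$ such that, for infinitely many $n$, the translation parts of the compositions along any two distinct words of length $n$ differ by at least $c^n$. We call $\la$ \emph{separated} if this holds for $\{G_i(\la,\cdot):i\in\Om\}$. We use the following three results.

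\begin{enumerate}
\item[(A)] (Hochman \cite[Theorem 1.8 and its proof]{Ho}.) The parameters $\la\in(0,1/2)$ that are not separated form a set of Hausdorff dimension zero. The hypothesis of that theorem holds because distinct sequences $a$ give distinct analytic functions $\Pi(a,\cdot)$.

\item[(B)] (Shmerkin \cite[Theorem 6.6]{Sh19}.) Let $\nu$ be the self-similar measure of an exponentially separated system with ratio $\varrho\in(0,1)$ and weights $(\pi_i)$. Then for $q>1$, as $r\to0$,
\[
\int\nu(B(y,r))^{q-1}d\nu(y)\le r^{\tau-o(1)},\qquad\tau=\min\Big\{q-1,\frac{\log\sum_i\pi_i^q}{\log\varrho}\Big\}.
\]

\item[(C)] (Erd\H os--Kahane; see \cite[Proposition 2.2 and the proof of Proposition 2.3]{Sh14}.) Given $b$, a compact interval $J\subset(0,1/2)$ and $\varepsilon>0$, there is $\sigma>0$ such that $\widehat{\nu_\la}(\xi)=O_\la(|\xi|^{-\sigma})$ for all $\la\in J$ outside a set of Hausdorff dimension at most $\varepsilon$.
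\end{enumerate}

\section{Proof of Theorem \ref{th:typical}}\label{sec:typical}

Both parts of the theorem follow from one statement about steep curves.

\begin{proposition}\label{prop:curve}
There is a set $\E$ with $\dim_H\E=0$ such that the following holds for every steep curve $\ga:I\to(1/3,1/2)$. For almost every $x\in[-1,1]$ with $\ga(x)\notin\E$,
\[
\dim_HK(\ga(x),x)=\ubd K(\ga(x),x)=D(\ga(x)).
\]
\end{proposition}

The strictly concave function $b\log2+H(b)$ attains its maximum $\log4$ at $b=1/2$. The interval $\{b:H(b)\ge L(\la)\}$ contains $1/3$, and it contains $1/2$ if and only if $\la\ge1/\sqrt8$. Therefore
\begin{equation}\label{eq:var}
\beta_*(\la)\log2=\max\set{b\log2+H(b)-L(\la):\ H(b)\ge L(\la)}.
\end{equation}

\subsection{An upper bound on the typical dimension}

\begin{proof}[Proof of Proposition \ref{prop:curve} (upper bound)]
Let $V\subset I$ be a compact interval with rational endpoints, and let $\la_+=\max_V\ga$. Denote by $N_{n,j}(x)$ the number of $w\in\Om^n$ with $z(w)=j$ and $x\in I_w$. By Lemma \ref{lem:steep} (i), $\int_VN_{n,j}\le12\la_+^ne^{nH(j/n)}$. Markov's inequality and the Borel--Cantelli lemma show that, for a.e.~$x\in V$ and all large $n$,
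\[
N_{n,j}(x)\le n^3\la_+^ne^{nH(j/n)}\qquad\forall\, 0\le j\le n.
\]
Being an integer, $N_{n,j}(x)$ then vanishes unless $H(j/n)\ge L(\la_+)-3n^{-1}\log n$. Since $N_n(\ga(x),x)\le\sum_j2^jN_{n,j}(x)$, formula \eqref{eq:var} gives
\[
\limsup_{n\to\infty}\frac1n\log N_n(\ga(x),x)\le\beta_*(\la_+)\log2.
\]
Shrink $V$ to $x$, and use \eqref{eq:box} and the continuity of $\beta_*$.
\end{proof}

\subsection{A lower bound on the typical dimension}
In this subsection all parameters, and all values of steep curves, lie in $(1/3,1/2)$. Fix $b\in(0,1)$. Let $\phi(x)=\max\{1-|x|,0\}$, and define the approximate densities of $\nu_\la$ by
\begin{equation}\label{eq:fn}
f_n(\la,x):=\int\la^{-n}\phi\big(\la^{-n}(x-\Pi(a,\la))\big)\,d\PP(a),\qquad n\ge0.
\end{equation}
The function $f_n(\la,\cdot)$ has integral one, is bounded by $3^n$, and vanishes outside $[-2,2]$. Conditioning on $a|n$ gives
\begin{equation}\label{eq:self}
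f_{n+k}(\la,x)=\sum_{w\in\Om^n}p_w\la^{-n}f_k(\la,T_w(\la,x)).
\end{equation}
The integrand $\Phi$ in \eqref{eq:fn} is Lipschitz in $(\la,x)$, with
\begin{equation}\label{eq:lip}
|\partial_x\Phi|\le\la^{-2n},\qquad|\partial_\la\Phi|\le2n\la^{-n-1}+2\la^{-2n}\le4\la^{-2n}.
\end{equation}
Put $\Delta_n:=|f_{n+1}-f_n|$. For $M,\de>0$ consider the relatively closed set
\[
A(b,M,\de):=\Big\{\la\in(1/3,1/2):\int_\R\Delta_n(\la,x)\,dx\le Me^{-\de n}\ \ \forall n\ge0\Big\}.
\]
The next lemma is a version of the convolution argument of Shmerkin \cite{Sh14} and Shmerkin and Solomyak \cite{SS}.

\begin{lemma}\label{lem:good}
Let $J\subset(1/3,1/2)$ be a compact interval on which $L<H(b)$, and let $\varepsilon>0$. Then there is $\de>0$ such that $\dim_H\big(J\setminus\bigcup_{M\in\N}A(b,M,\de)\big)\le\varepsilon$.
\end{lemma}
\begin{proof}
By \eqref{eq:renyi} there are $k\ge2$ and $q\in(1,2)$ with $(\sum_ip_i^q)^{k-1}\le\la^{k(q-1)}$ for all $\la\in J$. Write $\nu_\la=\nu'*\nu''$, where $\nu'$ accounts for the digits in positions divisible by $k$ and $\nu''$ for the others. The measure $\nu'$ is a rescaled copy of $\nu_{\la^k}$. By (A) and (C) there is $\sigma>0$ such that every $\la\in J$ outside a set of dimension at most $\varepsilon$ is separated and satisfies $\widehat{\nu'}(\xi)=O(|\xi|^{-\sigma})$. Fix such a $\la$.

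Let $r=\la^n$, and let $\chi_r$ be the uniform probability density on $[-r/2,r/2]$. Then $f_n(\la,\cdot)=\nu_\la*\chi_r*\chi_r$, so
\[
f_{n+1}(\la,\cdot)-f_n(\la,\cdot)=g_1*g_2,\qquad g_1:=\nu'*(\chi_{\la r}-\chi_r),\quad g_2:=\nu''*(\chi_{\la r}+\chi_r).
\]
We have $\|g_1\|_1\le2$ and $|\widehat{g_1}(\xi)|\le C\min\{r|\xi|,|\xi|^{-\sigma}\}\le Cr^{\sigma/(1+\sigma)}$. By the Riesz--Thorin theorem, convolution with $g_1$ has norm at most $Cr^\kappa$ on $L^q$, where $\kappa=\frac{2(q-1)\sigma}{q(1+\sigma)}$.

The measure $\nu''$ is self-similar for $\{G_{w0}(\la,\cdot):w\in\Om^{k-1}\}$ with weights $p_w$. This system is exponentially separated, because $\la$ is separated and the minimum of $|\Pi(w,\la)-\Pi(v,\la)|$ over distinct $w,v\in\Om^n$ is non-increasing in $n$. By the choice of $k$ and $q$, (B) applies with $\tau=q-1$. Hence
\[
\|\nu''*\chi_r\|_q^q\le r^{1-q}\int\nu''(B(y,r))^{q-1}d\nu''(y)\le r^{-o(1)},
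\]
and so $\|g_1*g_2\|_q\le r^{\kappa-o(1)}$. Since $g_1*g_2$ is supported in $[-2,2]$ and $r\le2^{-n}$, we can take $\de=\frac\kappa2\log2$.
\end{proof}

The main step is to pass from vertical lines to steep curves.

\begin{proposition}[Key proposition]\label{prop:key}
Let $A=A(b,M,\de)$ and $\eta=\frac15\min\{\de,\log\frac{16}9\}$. There is $C=C(M,\de)$ such that for every steep curve $\ga$ and every $m\ge1$,
\[
\int_{X_m}\Delta_m(\ga(x),x)\,dx\le Ce^{-\eta m},\qquad\text{where }X_m:=\set{x\in I:\operatorname{dist}(\ga(x),A)\le2^{-m}}.
\]
\end{proposition}
\begin{proof}
Let $k=\lfloor m/5\rfloor$ and $n=m-k\ge4k$. By \eqref{eq:self} and Lemma \ref{lem:steep} (iii) the integral is at most
\[
2\sum_{w\in\Om^n:\ I_w\cap X_m\ne\emptyset}p_w\int_I\Delta_k(\ga_w(y),y)\,dy.
\]
For each $w$ in this sum, Lemma \ref{lem:steep} (ii) gives $\la_w\in A$ with $|\ga_w-\la_w|\le4\cdot2^{-n}$ on $I$. By \eqref{eq:lip} the function $\Delta_k$ is $40\cdot9^k$-Lipschitz in $\la$. Therefore
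\[
\int_I\Delta_k(\ga_w(y),y)\,dy\le\int_I\Delta_k(\la_w,y)\,dy+960\cdot9^k2^{-n}\le Me^{-\de k}+960\,(9/16)^k.
\]
As $\sum_wp_w=1$, the proposition follows.
\end{proof}

Fix $A=A(b,M,\de)$ and put $f:=\limsup_nf_n$. By Proposition \ref{prop:key}, for every steep curve $\ga$ the sequence $f_n(\ga(x),x)$ has a finite limit for a.e.~$x\in\ga^{-1}(A)$, and
\begin{equation}\label{eq:tail}
\int_{\ga^{-1}(A)}|f-f_k|(\ga(x),x)\,dx\le Ce^{-\eta k}\qquad\forall k\ge1,
\end{equation}
with $C$ independent of $\ga$. Recall that $f_k\le3^k$. In particular, $f\le2(f-f_k)$ wherever $f>2\cdot3^k$. So, again uniformly in $\ga$,
\begin{equation}\label{eq:ui}
\int_{\ga^{-1}(A)}f(\ga(x),x)\,dx\le C,\qquad\int_{\ga^{-1}(A)}\big(f\mathbf 1_{\{f>2\cdot3^k\}}\big)(\ga(x),x)\,dx\le Ce^{-\eta k}.
\end{equation}

Now fix $\ga$. Let $X$ be the set of $x\in\ga^{-1}(A)$ such that $f_k(\ga(x),T_w(\ga(x),x))$ has a finite limit as $k\to\infty$ for every word $w$, including the empty one. These terms vanish if $x\notin I_w$. So, by the preceding paragraph applied to the curves $\ga_w$, the set $X$ has full measure in $\ga^{-1}(A)$. For $x\in X$ and $\la=\ga(x)$ put
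\begin{equation}\label{eq:mux}
\mu_x[w]:=p_w\la^{-n}f(\la,T_w(\la,x)),\qquad w\in\Om^n.
\end{equation}
By \eqref{eq:self} this defines a measure on $\Om^\N$ of total mass $f(\la,x)$. It is carried by the codings of $x$ in base $\la$, since $\mu_x[w]>0$ forces $|T_w(\la,x)|\le2$. For a fixed base, such measures were used by Kempton \cite{Kem}.

\begin{lemma}\label{lem:positive}
For almost every $x\in X\cap[-1,1]$ we have $\mu_x\ne0$.
\end{lemma}
\begin{proof}
Suppose that $Y=\{x\in X\cap[-1,1]:\mu_x=0\}$ has positive measure, and let $x_0\in Y$ be a density point. Since $\la_0=\ga(x_0)>1/3$, the point $x_0$ has a coding $a$ in base $\la_0$. Write $w=a|n$ and $Y_n=S_w^{-1}(Y\cap I_w)$. The intervals $I_w$ contain $x_0$ and shrink to it. By Lemma \ref{lem:steep}, $\ga_w\to\la_0$ uniformly and
\[
|I\setminus Y_n|\le18\,|I_w\setminus Y|/|I_w|\to0\qquad\text{as }n\to\infty.
\]
For $y\in Y_n$ we have $\ga_w(y)\in A$ and, by \eqref{eq:mux}, $f(\ga_w(y),y)=0$. Thus \eqref{eq:tail}, applied to $\ga_w$, gives
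$\int_{Y_n}f_k(\ga_w(y),y)\,dy\le Ce^{-\eta k}$ for all $n$ and $k$. As $n\to\infty$ the left side tends to $\int_If_k(\la_0,y)\,dy=1$. This is a contradiction for large $k$.
\end{proof}

\begin{lemma}\label{lem:entropy}
For almost every $x\in X$ and $\mu_x$-almost every $a$,
\[
\lim_{n\to\infty}\frac{z(a|n)}n=b\qquad\text{and}\qquad\liminf_{n\to\infty}-\frac1n\log\mu_x[a|n]\ge H(b)-L(\ga(x)).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:steep} (iii) and the first bound in \eqref{eq:ui} for $\ga_w$, we have $\int_X\mu_x[w]\,dx\le Cp_w$ for all $w$. Hence $\int_X\mu_x\,dx\le C\,\PP$, and the first claim follows from the law of large numbers. It implies that $-\frac1n\log p_{a|n}\to H(b)$.

Let $k_n=\lfloor\sqrt n\rfloor$. In the same way, the second bound in \eqref{eq:ui} gives
\[
\int_X\mu_x\set{a:f\big(\ga(x),T_{a|n}(\ga(x),x)\big)>2\cdot3^{k_n}}dx\le C\sum_{w\in\Om^n}p_we^{-\eta k_n}=Ce^{-\eta k_n}.
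\]
This is summable in $n$. So for a.e.~$x$ and $\mu_x$-a.e.~$a$ we have $\mu_x[a|n]\le2\cdot3^{k_n}p_{a|n}\ga(x)^{-n}$ for all large $n$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curve} (lower bound)]
Let $\E$ be the set of $\la\in(1/3,1/2)$ for which there is a rational $b\in(0,1)$ with $H(b)>L(\la)$ and $\la\notin\bigcup_{M\in\N}A(b,M,1/M)$. By Lemma \ref{lem:good}, $\dim_H\E=0$. Apply Lemmas \ref{lem:positive}, \ref{lem:entropy} and \ref{lem:lift} to each of the countably many sets $A(b,M,1/M)$. For a.e.~$x\in[-1,1]$ with $\la=\ga(x)\notin\E$ we obtain
\[
\dim_HK(\la,x)\ge\frac{b\log2+H(b)-L(\la)}{L(\la)}\qquad\text{for all rational $b\in(0,1)$ with }H(b)>L(\la).
\]
Since $\la>1/3$, these $b$ are dense in $\{b:H(b)\ge L(\la)\}$. By \eqref{eq:var} the supremum of the right side is $D(\la)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:typical}]
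Part (ii) is Proposition \ref{prop:curve} for constant curves. For (i), remove from $(1/3,1/2)$ the null sets $\E$ and $Z$. For each chart $\ga:I\to(1/3,1/2)$, remove also the image under $\ga$ of the null set excluded in Proposition \ref{prop:curve}. There are countably many charts and they are Lipschitz, so what remains has full measure. For each remaining $\la$, Lemma \ref{lem:finite} gives $\dim_HK(\la,t)=\ubd K(\la,t)=D(\la)$. This implies \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem \ref{th:level}}\label{sec:level}

We first record two properties of $\theta_\beta$. Let $\beta>1/2$, let $q$ be as in \eqref{eq:theta}, and put $\psi(q)=\log(2+2^q)$. Then $\log(4\theta_\beta)=(\psi(q)-\psi(1))/(q-1)$. By convexity this quotient increases with $q$, and lies between $\psi'(1)=\frac12\log2$ and $\psi'(q)=\beta\log2$. So $1/\sqrt8<\theta_\beta<2^{\beta-2}\le e^{-H(\beta)}$. It follows that, on the whole interval $(1/3,1)$,
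\begin{equation}\label{eq:theta2}
\theta_\beta\text{ is increasing in }\beta,\qquad\text{and}\qquad H(\beta)\le L(\la)\ \text{ for }\la\le\theta_\beta.
\end{equation}

Both bounds in the theorem come from one moment estimate. Fix $b\in(0,1)$, and put
\[
R_q(\la):=\sum_ip_i^q\quad(0<q\le1),\qquad R_q(\la):=\max\Big\{\sum_ip_i^q,\ \la^{q-1}\Big\}\quad(q>1).
\]
Let $\ga$ be a steep curve and $U=[\la_-,\la_+]\subset(0,1/2)$. Let $\Q_n$ be a partition of $\R$ into intervals of length $\la_-^n$. For $Q\in\Q_n$ define
\[
p(Q):=\sum\set{p_w:\ w\in\Om^n,\ |T_w(\ga(x),x)|\le1\text{ for some }x\in Q\cap\ga^{-1}(U)}.
\]

\begin{lemma}\label{lem:moment}
Let $\la_0\in(0,1/2)$ be separated, $q>0$ and $R>R_q(\la_0)$. If $U$ is a sufficiently small neighbourhood of $\la_0$, then $\sum_{Q\in\Q_n}p(Q)^q=O(R^n)$ for every steep curve $\ga$.
\end{lemma}
\begin{proof}
We adapt the submultiplicativity argument of \cite{PS00}. Replacing $\ga$ by the steep curve $\min\{\max\{\ga,\la_-\},\la_+\}$ can only increase $p(Q)$, so assume that $\ga(I)\subset U$. Put
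\[
W_n(\la,x):=\sum_{w\in\Om^n}p_w\mathbf 1_I(T_w(\la,x)),\qquad M_n:=\sup_\ga\int_IW_n(\ga(x),x)^q\,dx\le6,
\]
where the supremum is over steep curves with values in $U$. If $w$ contributes to $p(Q)$, then $Q\subset I_w$ by \eqref{eq:dist}. Hence $\sum_Qp(Q)^q\le\la_-^{-n}M_n$. Fix $R'\in(R_q(\la_0),R)$. For small $U$ we have $\la_+R'\le\la_-R$, so it suffices to show that $M_n=O((\la_+R')^n)$.

If $q\le1$, subadditivity and Lemma \ref{lem:steep} (i) give $M_n\le12\la_+^n(\sum_ip_i^q)^n$. Let $q>1$ and $\nu=\nu_{\la_0}$. By (B) there is $k\ge1$ with
\[
2\int\nu(B(y,10\la_0^k))^{q-1}d\nu(y)\le(R')^k.
\]
Take $U$ so small that $I_w\subset B(\Pi(w,\la_0),4\la_0^k)$ for all $w\in\Om^k$ and all steep curves with values in $U$. If $w,v\in\Om^k$ and $I_w\cap I_v\ne\emptyset$, then $|\Pi(a,\la_0)-\Pi(a',\la_0)|\le10\la_0^k$ for all $a\in[w]$ and $a'\in[v]$. Therefore
\[
W_k(\ga(x),x)\le\omega_w:=\inf_{a\in[w]}\nu\big(B(\Pi(a,\la_0),10\la_0^k)\big)\qquad\forall x\in I_w.
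\]
Now $W_{k+n}(\la,x)=\sum_{w\in\Om^k}p_wW_n(\la,T_w(\la,x))$, and $W_n(\la,\cdot)$ vanishes outside $I$. By H\"older's inequality,
\[
W_{k+n}(\la,x)^q\le W_k(\la,x)^{q-1}\sum_{w\in\Om^k}p_wW_n(\la,T_w(\la,x))^q.
\]
Integrating along $\ga$ with Lemma \ref{lem:steep} (iii), we get
\[
M_{k+n}\le2\la_+^kM_n\sum_{w\in\Om^k}p_w\omega_w^{q-1}\le(\la_+R')^kM_n.
\]
Iteration completes the proof.
\end{proof}

\subsection{An upper bound on the local dimension of $\tilde\La_\beta(t)$}
Here we take $b=1/2$, so that $p_w=2^{z(w)}4^{-n}$ for $w\in\Om^n$. Given $\beta\in(1/3,1)$, define $q>0$ by $2^q=2\beta/(1-\beta)$, and put
\[
u_\beta(\la):=\frac{\log R_q(\la)+q(2-\beta)\log2}{L(\la)}.
\]
A direct calculation gives $2^{q(2-\beta)}\sum_ip_i^q=(2+2^q)2^{-q\beta}=e^{H(\beta)}$. So the continuous function $u_\beta$ satisfies $u_\beta\ge H(\beta)/L$, with equality on $(0,\theta_\beta]$.

\begin{lemma}\label{lem:upper}
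For $\beta\in(1/3,1)$ and every open interval $V\subset(0,1/2)$,
\[
\dim_H\set{\la\in V:\dim_PK(\la,t)\ge\beta\,d(\la)}\le\sup_Vu_\beta.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:critical} we may discard $Z_\beta$. Fix $\varepsilon\in(0,\beta)$, and let $\la\notin Z_\beta$ belong to the set in question. There is at most one critical coding $a$, and it satisfies $\dim_PK_a<\beta d(\la)$. By Lemma \ref{lem:chart} and the countable stability of packing dimension, there are a chart $\ga$ and a point $x$ with $\ga(x)=\la$ and $\dim_PK(\la,x)>(\beta-\varepsilon)d(\la)$. By \eqref{eq:box}, $x$ lies in
\[
Y_\ga:=\set{x\in I:N_n(\ga(x),x)\ge2^{(\beta-\varepsilon)n}\text{ for infinitely many }n}.
\]

Let $\la_0\in V$ be separated, and take $U$ from Lemma \ref{lem:moment} with $R=2^\varepsilon R_q(\la_0)$. For infinitely many $n$, a point of $Y_\ga\cap\ga^{-1}(U)$ lies in some $Q\in\Q_n$ with $p(Q)\ge2^{(\beta-\varepsilon-2)n}$. The number of such $Q$ is $O(R^n2^{q(2-\beta+\varepsilon)n})$, and each has length at most $\la_0^n$. Since $L(\la_0)>\log2$, this gives
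\[
\dim_H\big(\ga(Y_\ga)\cap U\big)\le u_\beta(\la_0)+(1+q)\varepsilon.
\]
By (A), countably many such $U$ cover $V$ up to a set of dimension zero. Take the union over these and over all charts, and let $\varepsilon\to0$.
\end{proof}

\subsection{A lower bound on the local dimension of $\tilde\La_\beta(t)$}
Now we take $b=\beta$. Let $\ga$ be a chart. For $a\in\Om^\N$ let $\rho(a)$ be the fixed point of the contraction $x\mapsto\Pi(a,\ga(x))$ of $I$. Thus $a$ is a coding of $\rho(a)$ in base $\ga(\rho(a))$. Let $\mu$ be the image of $\PP$ under the continuous map $\rho$.

\begin{lemma}\label{lem:lower}
Let $V\subset(0,\theta_\beta)$ be an open interval. If $Y\subset\ga^{-1}(V)$ and $\dim_HY<\inf_VH(\beta)/L$, then $\mu(Y)=0$.
\end{lemma}
\begin{proof}
First we show that $\mu$ vanishes on sets of dimension zero. Put $c=1-2\max\ga>0$. Suppose that $a|j=a'|j=w$, $a_{j+1}=1$ and $a'_{j+1}=-1$. Then $T_w(\ga(x),x)$ is at least $c$ at $x=\rho(a)$ and at most $-c$ at $x=\rho(a')$. By \eqref{eq:dist}, $|\rho(a)-\rho(a')|\ge c(\min\ga)^j$. So, among the sequences mapped by $\rho$ into a given interval of length $c(\min\ga)^n$, no prefix of length less than $n$ is followed by both $1$ and $-1$. The interval therefore has measure at most $(\frac{1+\beta}2)^n$, which proves the claim.

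Since $\ga$ is bi-Lipschitz, (A) now shows that $\ga(x)$ is separated for $\mu$-a.e.~$x$. It remains to find, for each separated $\la_0\in V$, a neighbourhood $U$ with $\mu(Y\cap\ga^{-1}(U))=0$. Choose $s$ with $\dim_HY<s<H(\beta)/L(\la_0)$. Then $s<1$ by \eqref{eq:theta2}. So by \eqref{eq:renyi} there are $q>1$ and $R$ with $R_q(\la_0)<R<\la_0^{s(q-1)}$. Take $U$ as in Lemma \ref{lem:moment}, so small that $R<\la_-^{s(q-1)}$.

Let $\mu'$ be the restriction of $\mu$ to $\ga^{-1}(U)$. Then $\mu'(Q)\le p(Q)$, and hence
\[
\sum_{Q\in\Q_n:\ \mu'(Q)>|Q|^s}\mu'(Q)\le\la_-^{-ns(q-1)}\sum_{Q\in\Q_n}p(Q)^q.
\]
The right side is summable in $n$. So for $\mu'$-a.e.~$x$ and all large $n$, the interval $Q\in\Q_n$ containing $x$ satisfies $\mu'(Q)\le|Q|^s$. By the mass distribution principle, $\mu'$ vanishes on sets of dimension less than $s$. In particular, $\mu'(Y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:level}]
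The upper bound follows from Lemma \ref{lem:upper}, because $u_\beta$ is continuous and $u_\beta(\la)=H(\beta)/L(\la)$.

For the lower bound, let $V=(\la-\de,\la+\de)\cap(0,\theta_\beta)$ with $\de$ small. We claim that $t$ has a regular coding in some base belonging to $V$. If $\la\ge1/3$, this holds because $V\cap(1/3,1/2)$ is a non-empty open interval and $|Z|=0$. If $\la<1/3$, it holds because $\dim_H(\La(t)\cap V)>\dim_H(Z\cap V)$ by \eqref{eq:HK} and Lemma \ref{lem:critical}. So Lemma \ref{lem:chart} provides a chart $\ga$ with $\ga(I)\subset V$. Let $\mu$ be as above.

For $\mu$-a.e.~$x$, some coding of $x$ in base $\ga(x)$ has zeros with frequency $\beta$. Lemma \ref{lem:lift}, applied to a Dirac measure, gives
\[
\dim_HK(\ga(x),t)\ge\dim_HK(\ga(x),x)\ge\beta\,d(\ga(x)).
\]
Next let $\beta'\in(\beta,1)$. Since $H(\beta')<H(\beta)$, we can cover $\ga(I)$ by finitely many open intervals $V'\subset V$ with $\sup_{V'}H(\beta')/L<\inf_{V'}H(\beta)/L$. By \eqref{eq:theta2}, $u_{\beta'}=H(\beta')/L$ on $V$. So Lemmas \ref{lem:upper} and \ref{lem:lower} show that $\dim_PK(\ga(x),t)<\beta'd(\ga(x))$ for $\mu$-a.e.~$x$.

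Letting $\beta'\searrow\beta$ along a sequence, we conclude that $\ga(x)\in\tilde\La_\beta(t)$ for $\mu$-a.e.~$x$. Another application of Lemma \ref{lem:lower} yields $\dim_H(\tilde\La_\beta(t)\cap V)\ge\inf_VH(\beta)/L$, and we let $\de\to0$. The last assertions of the theorem follow by taking $\la=\theta_\beta>1/3$.
\end{proof}

\section{Proof of Theorem \ref{th:big}}\label{sec:big}

In this section $b=1/2$, and we use the notation of Proposition \ref{prop:key}. Recall that the exponent $\eta$ depends only on $\de$.

\begin{lemma}\label{lem:big}
Let $\ga:I\to(1/3,1/2)$ be a steep curve and $A=A(1/2,M,\de)$. Then
\[
\dim_H\set{x\in[-1,1]\cap\ga^{-1}(A):\ \ubd K(\ga(x),x)>2d(\ga(x))-1}\le1-\frac\eta{\log4}.
\]
\end{lemma}
\begin{proof}
Denote this set by $Y$, and write $F_n(x)=f_n(\ga(x),x)$. Let $x\in Y$ and $\la=\ga(x)$. We have $\phi\ge1/2$ on $[-1/2,1/2]$ and $4\la^n\le\la^{n-3}/2$. So for $n\ge3$,
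\begin{equation}\label{eq:ball}
4^{-n}N_n(\la,x)\le\nu_\la(B(x,4\la^n))\le54\,\la^nF_{n-3}(x).
\end{equation}
Since $2d(\la)-1=\log(4\la)/L(\la)$, it follows from \eqref{eq:box} that $F_n(x)/n$ is unbounded. Hence there are infinitely many $m\ge4$ with
\[
\frac{F_{m+1}(x)}{m+1}\ge\max\Big\{1,\ \max_{1\le j\le m}\frac{F_j(x)}j\Big\}.
\]
Let $Y_m$ be the set of $x\in Y$ satisfying this inequality. For $x\in Y_m$,
\begin{equation}\label{eq:record}
F_{m+1}(x)-F_m(x)\ge\frac{F_{m+1}(x)}{m+1}\ge1\qquad\text{and}\qquad F_{m-3}(x)\le F_{m+1}(x).
\end{equation}

Let $m$ be large, $x\in Y_m$, $\la=\ga(x)$, $j\in\{m,m+1\}$ and $|x'-x|\le\la^m/m$. Then $|\ga(x')-\la|\le\la^m/(10m)$, so $(\ga(x')/\la)^j=1+o(1)$ uniformly as $m\to\infty$. Thus the integrands in \eqref{eq:fn} for $F_j(x)$ and $F_j(x')$ both vanish unless $\Pi(a,\la)\in B(x,4\la^m)$. By \eqref{eq:lip} they differ by at most $C\la^{-2m}|x-x'|$. Together with \eqref{eq:ball} and \eqref{eq:record}, this gives
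\[
|F_j(x')-F_j(x)|\le C\la^{-m}|x-x'|\,F_{m+1}(x)
\]
with an absolute constant $C$. By \eqref{eq:record} there is therefore an absolute constant $c\in(0,1)$ such that
\[
F_{m+1}-F_m\ge\tfrac12\quad\text{on }B(x,r_x),\qquad r_x:=c\,\ga(x)^m/m.
\]
For large $m$ we have $4^{-m}\le r_x\le2^{-m}$ and $B(x,r_x)\subset X_m$.

By the $5r$-covering lemma there are disjoint intervals $B(x_i,r_{x_i})$, $x_i\in Y_m$, whose fivefold enlargements cover $Y_m$. Proposition \ref{prop:key} gives $\sum_ir_{x_i}\le Ce^{-\eta m}$. So for $s<1$,
\[
\sum_ir_{x_i}^s\le C\,4^{m(1-s)}e^{-\eta m}.
\]
This is summable in $m$ if $s>1-\eta/\log4$. Since $Y\subset\limsup_mY_m$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:big}]
First let $\la\le1/\sqrt8$. Every open interval containing $\la$ contains $\theta_\beta$ for some $\beta\in(1/3,1/2)$. Since $\beta_*(\theta_\beta)=\beta$ and $\beta_*$ is strictly increasing,
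\[
\tilde\La_\beta(t)\cap(1/3,\theta_\beta)\subset\La_{big}(t).
\]
By Theorem \ref{th:level}, the set on the left has local dimension $H(\beta)/L(\la')$ at each $\la'\in(1/3,\theta_\beta)$. This tends to $1$ as $\la'\nearrow\theta_\beta$. Hence $\dim_{loc}(\La_{big}(t),\la)=1$.

Now let $\la>1/\sqrt8$, and let $J\subset(1/\sqrt8,1/2)$ be a compact interval with $\la$ in its interior. On $J$ we have $L<H(1/2)$ and $D=2d-1$. Take $\de$ from Lemma \ref{lem:good} with $\varepsilon=1/2$. Apply Lemma \ref{lem:big} to every $M\in\N$ and every chart with values in $(1/3,1/2)$. By Lemmas \ref{lem:finite} and \ref{lem:critical} we obtain
\[
\dim_H(\La_{big}(t)\cap J)\le\max\Big\{\frac12,\ \max_Jd,\ 1-\frac\eta{\log4}\Big\}<1.\qedhere
\]
\end{proof}

\end{document}
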